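\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\N{\mathcal{N}}
\newcommand\IF{\mathcal{IF}}
\newcommand\RF{\mathcal{RF}}
\newcommand\ms[1]{\{\!\{#1\}\!\}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Recursively free reflection arrangements]{A short proof of the classification of recursively free reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"ucksch determined the finite complex reflection groups whose reflection arrangements are recursively free.
We give a shorter proof, in which the groups $G_{24}$, $G_{29}$, $G_{31}$ and $G_{33}$ are treated by hand.
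For $G_{29}$ and $G_{31}$, a weight count and an exchange lemma replace the classification of free filtration subarrangements.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group and $\A(W)$ the set of its reflecting hyperplanes.
Terao proved that $\A(W)$ is a free arrangement, see \cite[Ch.~6]{OT92}.
One may ask whether this can be derived from the Addition-Deletion Theorem.
Using additions alone leads to Terao's \emph{inductively free} arrangements, and allowing deletions as well leads to Ziegler's \emph{recursively free} arrangements.

The inductively free reflection arrangements were determined by Barakat and Cuntz \cite{BC12} and by Hoge and R\"ohrle \cite{HR15}.
Among the others, those of the groups $G(r,r,\ell)$ are recursively free by Amend, Hoge and R\"ohrle \cite{AHR14}, and that of $G_{27}$ is not, by Cuntz and Hoge \cite{CH15}.
M\"ucksch \cite{Muc17} settled the remaining cases and obtained the following classification.

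\begin{theorem}\label{thm:main}
Let $W$ be a finite complex reflection group. Then $\A(W)$ is recursively free if and only if no irreducible factor of $W$ is of type $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ or $G_{34}$.
\end{theorem}

The main difficulty is $G_{31}$, since many free arrangements can be reached from $\A(G_{31})$ by deletions.
The proof in \cite{Muc17} describes them through a long case analysis, based on the six copies of $\A(G_{29})$ in $\A(G_{31})$.
It also uses computations in intersection lattices to examine the hyperplanes that could be added for $G_{31}$ and $G_{33}$, and a table of twelve additions for $G_{24}$.

In this paper we prove Theorem~\ref{thm:main} without these steps.
Call a subset $\N$ of $\A(G_{31})$ \emph{sparse} if it contains no localization of rank two.
We show that the complements of the sparse sets form a family which cannot be left by an addition or a deletion.
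There is no need to classify the sparse sets, because two inequalities suffice: an exchange lemma controls deletions (Lemma~\ref{lem:exchange}), and a weight count controls additions (Lemma~\ref{lem:size}).
The case $G_{33}$ follows from parity and orthogonality, and the case $G_{24}$ from the action of one reflection.

Several ideas are taken from \cite{Muc17}: the reduction to the groups above, the sparseness condition (called $(\ast)$ there) with Lemma~\ref{lem:free}, the partition of $\A(G_{31})$ into fifteen sets of four, and the use of a supersolvable extension for $G_{24}$.
We prove what we need of them and quote no result from that paper.
Like \cite{Muc17}, we do quote the classification of the inductively free reflection arrangements and the result on $G_{27}$, both of which involve machine computations.
Our own arguments need only the standard tables of parabolic subgroups and exponents.

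\section{Recollection and Preliminaries}

Our notation follows \cite{OT92}. All arrangements are central and complex.

\subsection{Free arrangements}

An $\ell$-arrangement $\A$ is \emph{free} if its module of logarithmic derivations is free.
The degrees of a homogeneous basis form the multiset $\exp(\A)=\ms{b_1,\dots,b_\ell}$.
We have $\sum b_j=|\A|$ and $\chi(\A,t)=\prod(t-b_j)$, and $1$ is an exponent unless $\A$ is empty, \cite[Thm.~4.23, Thm.~4.137, Prop.~4.27]{OT92}.
For $H\in\A$ put $\A'=\A\setminus\{H\}$ and $\A''=\A^H$. Then $\chi(\A,t)=\chi(\A',t)-\chi(\A'',t)$.

\begin{theorem}[Addition-Deletion, {\cite[Thms.~4.46, 4.51]{OT92}}]\label{thm:AD}
Each of the following statements is a consequence of the other two:
\begin{enumerate}
\item $\A$ is free with exponents $\ms{b_1,\dots,b_{\ell-1},b_\ell}$;
\item $\A'$ is free with exponents $\ms{b_1,\dots,b_{\ell-1},b_\ell-1}$;
\item $\A''$ is free with exponents $\ms{b_1,\dots,b_{\ell-1}}$.
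\end{enumerate}
If $\A$ and $\A'$ are both free, then all three hold for suitable $b_1,\dots,b_\ell$.
\end{theorem}

If $\A$ and $\A'$ are both free, we call them \emph{neighbours}. The facts above give the usual numerical test.

\begin{lemma}\label{lem:test}
Let $\A$ and $\A'$ be neighbours.
\begin{enumerate}
\item $|\A|-|\A''|$ is an exponent of $\A$, and $\A''$ is free with the remaining exponents.
\item $|\A'|-|\A''|$ is an exponent of $\A'$. It is not $1$ if $1$ occurs only once in $\exp(\A')$.
\end{enumerate}
\end{lemma}

\subsection{Inductively and recursively free arrangements}

The class $\IF$ is the smallest class that contains the empty arrangements and contains $\A$ whenever it contains $\A'$ and $\A''$ and $\exp(\A'')\subset\exp(\A')$.
The class $\RF$ is the smallest class that obeys the same rules and also contains $\A'$ whenever it contains $\A$ and $\A''$ and $\exp(\A'')\subset\exp(\A)$.
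Supersolvable arrangements, in particular those of rank two, lie in $\IF$, \cite[Thm.~4.58]{OT92}.

By induction along the definition, \emph{every member of $\RF$ is joined to the empty arrangement by a chain of neighbours}.

\begin{proposition}[{\cite[Thms.~1.1, 1.2]{HRS15}}]\label{prop:HRS}
Localizations of members of $\RF$ lie in $\RF$. A product lies in $\RF$ if and only if all its factors do.
\end{proposition}

\subsection{Reflection arrangements}

\begin{theorem}[{\cite[Thm.~5.14]{BC12}, \cite[Thm.~1.1]{HR15}}]\label{thm:IF}
If $W$ is irreducible, then $\A(W)\in\IF$ unless $W$ is $G(r,r,\ell)$ with $r,\ell\ge3$, or one of $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.
\end{theorem}

Let $W$ act on $V$ and let $\A=\A(W)$. We fix an invariant Hermitian form and identify a hyperplane $p^\perp$ with the point $p$ of $\mathbb P(V)$.
The points belonging to $\A$ are called \emph{roots}, and $s_H$ denotes a reflection with root $H$.
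By a \emph{line} or a \emph{plane} we always mean one that is spanned by roots.
Lines and planes correspond to the flats of rank two and three, and their \emph{type} is that of the associated parabolic subgroup.
A line $X$ containing $|X|=m$ roots is an \emph{$m$-line}, and a set of roots \emph{contains} $X$ if it contains these $m$ roots.
Types, incidence numbers and exponents are taken from \cite[App.~C]{OT92} and are stated where they are used.

The hyperplanes of a restriction to $p^\perp$ correspond to the joins of $p$ with the other points of the arrangement.
If $p$ is not a root, then no two lines through $p$ share a root, and
\begin{equation}\label{eq:b}
b(p):=|\A|-\bigl|(\A\cup\{p\})^p\bigr|=\sum_{X\ni p}(|X|-1),
\end{equation}
where $X$ runs over the lines through $p$.

We need to know how two lines can meet in a point that is not a root.
In a plane of type $A_1^3$ or $A_1\times A_2$ they cannot.
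In a plane of type $A_3$, written with roots $e_j\pm e_k$ in $\mathbb C^3$, a $3$-line shares a root with every line, and the $2$-lines are $x_1=0$, $x_2=0$, $x_3=0$.
Hence:
\begin{equation}\label{eq:A3}
\parbox{0.85\textwidth}{if a non-root $p$ lies on two lines of a plane of type $A_3$, then it lies on exactly two. They are $2$-lines, they are perpendicular at $p$, and $p$ makes equal angles with their four roots.}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:HRS} we may assume that $W$ is irreducible. We go through the exceptions in Theorem~\ref{thm:IF}.

\subsection{The reflection arrangements $\A(G(r,r,\ell))$}

This case is due to \cite[Thm.~3.6]{AHR14}, and we recall the argument.
Start from $\A(G(r,1,\ell))\in\IF$, with exponents $\ms{1,r+1,\dots,(\ell-1)r+1}$, and delete the coordinate hyperplanes one at a time.
Each restriction is $\A(G(r,1,\ell-1))\in\IF$, so each step lowers the last exponent by one and stays in $\RF$.
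Thus $\A(G(r,r,\ell))\in\RF$.

\subsection{The reflection arrangement $\A(G_{24})$}

The exponents are $\ms{1,9,11}$. There are $21$ roots, $21$ lines of type $B_2$, and one orbit of $28$ lines of type $A_2$. Every root lies on four lines of each type.

\begin{lemma}
The arrangement $\A=\A(G_{24})$ is recursively free.
\end{lemma}

\begin{proof}
Represent a non-root $p$ and the roots $\alpha$ by unit vectors.
By Schur's lemma, the sum of $|\langle p,\alpha\rangle|^2$ over all roots is $21/3$, and the sum over the roots of a line $L\ni p$ is $|L|/2$.
So the lines through $p$ contain at most $14$ roots in total.

Fix a root $H$. Each $4$-line through $H$ contains a root orthogonal to $H$, so $X=H^\perp$ is a $4$-line.
The lines sharing no root with $X$ are $20-4\cdot3=8$ lines of type $B_2$ and $28-4\cdot4=12$ lines of type $A_2$ (this count also appears in \cite[Prop.~3.6]{Kab22}).
Let $\Pi$ be the set of points where they meet $X$.

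Four of these lines pass through $H$. They are $3$-lines, and we call them \emph{single}.
The reflection $s_H$ fixes $X$ pointwise and preserves no other line that misses $H$.
It therefore groups the other sixteen lines into four pairs of $4$-lines and four pairs of $3$-lines, each pair meeting on $X$.
Two single lines meet only in $H$, and the lines $L\neq X$ through a point $p\in\Pi$ contain at most $10$ roots.
This leaves four possibilities:
\[
\begin{array}{cl|c}
&\text{lines $L\ne X$ through $p$} & 18-\sum(|L|-1)\\ \hline
\text{(a)}&\text{a pair of $4$-lines} & 12\\
\text{(b)}&\text{a pair of $3$-lines and a single line} & 12\\
\text{(c)}&\text{a pair of $3$-lines} & 14\\
\text{(d)}&\text{a single line} & 16
\end{array}
\]
There are $17$ roots off $X$, so the last column is the size of the restriction to $p^\perp$, whichever points of $X$ have already been added to $\A$.

The stabilizer of $H$ is transitive on the single lines. So $\Pi$ consists either of four points of each of the kinds (a), (c), (d), or of four points of each of the kinds (a), (b).
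Add them in this order. A restriction of size $m$ has exponents $\ms{1,m-1}$, so Theorem~\ref{thm:AD} applies at every step.
After each group of four, the exponents change as follows:
\[
\ms{1,9,11}\to\ms{1,11,13}\to\ms{1,13,15}\to\ms{1,15,17}
\]
in the first case, and $\ms{1,9,11}\to\ms{1,11,13}\to\ms{1,11,17}$ in the second.
In $\A\cup\Pi$ the flat corresponding to $X$ is modular by the choice of $\Pi$, so $\A\cup\Pi$ is supersolvable.
Reversing the steps gives $\A\in\RF$.
\end{proof}

\subsection{The reflection arrangement $\A(G_{27})$}

By \cite[Rem.~3.7]{CH15}, this arrangement is not recursively free.

\subsection{The reflection arrangements $\A(G_{29})$ and $\A(G_{31})$}

In this subsection $W=G_{31}$ and $\A=\A(W)$.

\begin{definition}
A set $\N\subseteq\A$ is \emph{sparse} if it contains no line.
\end{definition}

\begin{theorem}\label{thm:G31}
The arrangements $\A\setminus\N$ with $\N$ sparse are free, and every neighbour of one of them is again of this form.
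None of them is recursively free. They include $\A(G_{31})$ and $\A(G_{29})$.
\end{theorem}

We first describe the roots, then treat deletions, and finally additions.

\subsubsection{Roots, lines and blocks}

Let $\mu=\{\pm1,\pm i\}$. As points of $\mathbb P(\mathbb C^4)$, the $60$ roots are the elements of
\[
E=\{e_1,\dots,e_4\},\qquad R_{jk}=\{e_j+ue_k\mid u\in\mu\}\quad(1\le j<k\le4),
\]
and of $F=F_+\cup F_-$, where $F_\pm=\{x\in\mu^4\mid x_1x_2x_3x_4=\pm1\}/\mu$.
The roots of $G_{29}$ are those outside $E\cup F_-$, see \cite[Ch.~7]{LT09}.
The group $W$ contains $G(4,2,4)$ and is transitive on the roots.
For $H\in\A$, both $\A$ and $\A^H$ are free, with
\[
\exp(\A)=\ms{1,13,17,29},\qquad \exp(\A^H)=\ms{1,13,17}.
\]

The $31$ lines through $e_1$ are
\begin{itemize}
\item the three $6$-lines $\{e_1,e_j\}\cup R_{1j}$,
\item the sixteen $3$-lines $\{e_1,f,s_{e_1}f\}$ with $f\in F$,
\item the twelve $2$-lines $\{e_1,r\}$ with $r\in R_{23}\cup R_{24}\cup R_{34}$.
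\end{itemize}
The stabilizer of $e_1$ in $G(4,2,4)$ is transitive on each of these families.

The \emph{block} of a root $H$ consists of $H$ and the three roots that are orthogonal to $H$ and lie on a $6$-line with it.
The block of each $e_j$ is $E$, so the blocks partition $\A$.
They are $E$, the six sets $\{e_j\pm ue_k,\,e_l\pm ue_m\}$ with $\{j,k,l,m\}=\{1,2,3,4\}$ and $u\in\{1,i\}$, and the eight orbits of the even sign changes on $F$.
From the list we read off a rule that is used throughout: \emph{two roots form a $2$-line if and only if they are orthogonal and lie in different blocks}.

The planes have type $A_1\times A_2$, $A_3$ or $G(4,2,3)$. We call those of the last type \emph{large}; they are all conjugate to $x_4=0$.
The numbers of planes through a given line are as follows. (They can also be found by projecting the roots from the line.)
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|c}
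 & A_1\times A_2 & A_3 & \text{large} & \text{total}\\ \hline
\text{$2$-line} & 8&4&2&14\\
\text{$3$-line} & 3&6&3&12\\
\text{$6$-line} & 0&0&6&6
\end{array}
\end{equation}

\begin{lemma}\label{lem:free}
If $\N$ is sparse, then $\A\setminus\N$ is free with exponents $\ms{1,13,17,29-|\N|}$.
\end{lemma}

\begin{proof}
Delete the elements $H$ of $\N$ one at a time. Every line through $H$ has a root outside $\N$, so the restriction to $H$ is always all of $\A^H$, and Theorem~\ref{thm:AD} applies.
\end{proof}

\begin{lemma}\label{lem:size}
A sparse set $\N$ has at most $20$ elements, and at most $15$ if it contains no block.
\end{lemma}

\begin{proof}
The orthogonal $6$-lines $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$ together contain the roots $E\cup R_{12}\cup R_{34}$, a union of three blocks.
Call the conjugates of this set \emph{triads}. The thirty $6$-lines give $15$ triads.
Each block lies in three triads, one for each way of splitting it into two pairs.
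Say that a block \emph{occupies} such a triad if $\N$ meets both pairs.
Then $\N$ misses the other two blocks of the triad, because $e_1,e_2$ form $2$-lines with all of $R_{34}$, and $e_3,e_4$ with all of $R_{12}$.

A block containing $w$ elements of $\N$ now distributes the weight $w$ among its triads.
If $w\ge3$, it occupies all three and gives $w/3$ to each.
If $w=2$, it occupies two and gives $1$ to each of these.
If $w=1$, it gives $1/3$ to each of the three.
A triad receives $4/3$ if one of its blocks is contained in $\N$, and at most $1$ otherwise. Summing over the triads gives both bounds.
\end{proof}

\subsubsection{Deleting a hyperplane}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\{H,K\}$ be a $2$-line and $\N\subseteq\A$. If $\N\cup\{H\}$ and $\N\cup\{K\}$ are both sparse, then $|\N|\le11$.
\end{lemma}

\begin{proof}
We may take $H=e_1$ and $K=e_3-e_4$. Write the roots in $F$ as $(1,x_2,x_3,x_4)$.
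No element of $\N$ forms a $2$-line with $H$ or $K$. This leaves the $36$ roots in
\begin{align*}
P&=\{e_3,e_4\}\cup R_{13}\cup R_{14},\\
P'&=\{e_1\pm e_2\}\cup\{x\in F\mid x_4=-x_3\},\\
Q&=\{x\in F\mid x_4=\pm ix_3\}.
\end{align*}
The sets $P$ and $P'$ are cut out by the two large planes through $H$ and $K$, namely $x_2=0$ and $x_3+x_4=0$.
Only the first plane contains three roots of the block of $H$, and only the second contains three of the block of $K$.
So an element of $W$ interchanging $H$ and $K$ interchanges $P$ with $P'$, and $\{e_3,e_4\}$ with $\{e_1\pm e_2\}$.

\emph{Each of $P$, $P'$, $Q$ contains at most four elements of $\N$.}
The set $Q$ consists of four orbits of $\langle s_H,s_K\rangle$.
For $f\in Q$, the sets $\{H,f,s_Hf\}$, $\{K,f,s_Kf\}$ and $\{f,s_Hs_Kf\}$ are lines, so each orbit contains at most one element of $\N$.
Next, $R_{13}\cup R_{14}$ splits into four pairs $\{e_1-ze_3,\,e_1-ze_4\}$, each forming a $3$-line with $K$.
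This bounds $|\N\cap P|$ if $e_3,e_4\notin\N$.
If $e_3\in\N$, then $\N$ misses $R_{14}$, and it also misses $R_{13}$ if $e_4\in\N$.
As $\N$ cannot contain all of $\{e_3\}\cup R_{13}$, we get $|\N\cap P|\le4$, with equality only if $|\N\cap R_{13}|=3$.
The case $e_4\in\N$ is the same, and $P'$ follows by symmetry.

Suppose now that $|\N|\geq12$, so that all three bounds are attained. For $j=3,4$ put
\[
Z_j=\{z\in\mu\mid e_1-ze_j\in\N\}.
\]
The roots $e_1-ze_j$ and $x\in F$ form a $2$-line if $x_j=z$. Hence $x_3\notin Z_3$ and $x_4\notin Z_4$ for all $x\in\N\cap F$.

If $e_3\in\N$, then $|Z_3|=3$, which determines $x_3$, and $e_1\pm e_2\notin\N$. This gives $|\N\cap P'|\le2$, a contradiction.
By symmetry, none of $e_3$, $e_4$, $e_1\pm e_2$ lies in $\N$.
Therefore $\mu$ is the disjoint union of $Z_3$ and $Z_4$, and $\N$ contains eight roots of $F$, all with $(x_3,x_4)\in Z_4\times Z_3$.
Each pair $(x_3,x_4)$ allows two values of $x_2$. So $|Z_3|=|Z_4|=2$, and all eight possible roots lie in $\N$.
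Four of them are in $P'$, so $Z_3=-Z_4$, and thus $Z_4=\{z,iz\}$ for some $z$.
But then $\N$ contains
\[
(1,\,i,\,z,\,-iz)\quad\text{and}\quad(1,\,-i,\,iz,\,-z),
\]
which are orthogonal and lie in different blocks. They form a $2$-line, a contradiction.
\end{proof}

\begin{lemma}\label{lem:del}
Let $\N$ be sparse and $H\in\B=\A\setminus\N$. If $\B\setminus\{H\}$ is free, then $\N\cup\{H\}$ is sparse.
\end{lemma}

\begin{proof}
Let $n=|\N|\le 20$, and suppose that $\N\cup\{H\}$ contains $k\ge1$ lines.
They all pass through $H$, and $\B^H$ arises from $\A^H$ by deleting the $k$ corresponding hyperplanes.
So $|\B|-|\B^H|=29-n+k$. By Lemmas~\ref{lem:test} and~\ref{lem:free}, this number is $13$ or $17$, and accordingly
\[
\exp(\B^H)=\ms{1,13-k,17}\quad\text{or}\quad\exp(\B^H)=\ms{1,13,17-k}.
\]
For a $3$-arrangement $\C$ let $c(\C)$ be the coefficient of $t$ in $\chi(\C,t)$.
Then $c(\A^H)-c(\B^H)$ is $18k$ in the first case and $14k$ in the second.
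On the other hand, $c(\C)-c(\C')=|\C''|$ for every deletion.
So deleting the hyperplane that corresponds to a line $X$ lowers $c$ by at most the number of planes through $X$.
By \eqref{eq:table}, we are in the second case and all $k$ lines are $2$-lines, say $\{H,K_1\},\dots,\{H,K_k\}$.

Now $n-k=12$, so $\N_0=\N\setminus\{K_1,\dots,K_k\}$ has $12$ elements.
Both $\N_0\cup\{H\}$ and $\N_0\cup\{K_1\}$ are sparse, contrary to Lemma~\ref{lem:exchange}.
\end{proof}

\subsubsection{Adding a hyperplane}

For a non-root $p$ let $S(p)$ be the set of roots on the lines through $p$.

\begin{lemma}\label{lem:points}
If $p$ is not a root, then either $b(p)\le5$, or $b(p)\le11$ and $S(p)$ meets every block.
\end{lemma}

\begin{proof}
Consider first the large plane $x_4=0$, on which the stabilizer of this plane induces at least $G(4,1,3)$.
Its $6$-lines are $x_j=0$, its $2$-lines are $x_j=ux_k$, and its $3$-lines are $x_1+ux_2+vx_3=0$, where $u,v\in\mu$.
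Each $6$-line shares a root with every line of the plane.
So if $p$ lies on at least two lines of this plane, then its three coordinates are non-zero, and one of the following holds up to $G(4,1,3)$.
\begin{enumerate}
\item[(i)] $p$ lies on two $3$-lines. Normalizing one of them to $x_1+x_2+x_3=0$ gives $p=(v-u,1-v,u-1)$ with $1,u,v$ distinct. These are the sides of a right isosceles triangle, so $p$ is equivalent to $(1,1,1+i)$. It lies on exactly two $3$-lines and one $2$-line of the plane.
\item[(ii)] $p$ lies on two $2$-lines. Then $p=(1,1,1)$ lies on three $2$-lines and no $3$-line of the plane. It makes unequal angles with the two roots of each of these lines.
\item[(iii)] $p$ lies on exactly one $2$-line and one $3$-line of the plane.
\end{enumerate}
The conjugates of the point in (i) will be called \emph{special}.

We may assume that some line $X$ passes through $p$, and we choose $|X|$ maximal.
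Every other line through $p$ spans a plane with $X$, so we can apply \eqref{eq:table} and \eqref{eq:A3}.

If $|X|=6$, there is no other line, and $b(p)=5$.

If $|X|=2$, each of the four planes of type $A_3$ through $X$ contains at most one further line through $p$, and each of the two large planes at most two.
The angles between $p$ and the roots of $X$ show that only one of these two types can contribute. So $b(p)\le1+4$.

If $|X|=3$, only the three large planes through $X$ contribute. Each adds at most $3$ to $b(p)$, and at most $1$ unless $p$ is special.
So $b(p)\le11$, and $b(p)\le5$ unless $p$ is special.

It remains to show that $S(q)$ meets every block for one special point $q$. Take $q=(1,1,1,i)$.
Multiplying its $j$-th coordinate by $\pm i$ gives two roots in $F$, which form with $e_j$ a $3$-line through $q$.
So $q$ lies on four $3$-lines and is special.
No two of these eight roots of $F$ differ by an even sign change, so the four lines meet $E$ and all eight blocks in $F$.
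The other six blocks are met by the lines $\{e_j+e_k,\,e_l+ie_4\}$, $\{j,k,l\}=\{1,2,3\}$, which also pass through $q$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $\N$ be sparse and $\B=\A\setminus\N$. If $p$ is not a root, then $\B\cup\{p\}$ is not free.
\end{lemma}

\begin{proof}
Every line has a root in $\B$, so as in \eqref{eq:b} we get
\[
|\B|-\bigl|(\B\cup\{p\})^p\bigr|=b(p)-|\N\cap S(p)|\le11 .
\]
If $\B\cup\{p\}$ is free, then this number equals $29-|\N|$, by Lemmas~\ref{lem:test}, \ref{lem:free} and~\ref{lem:size}. That is,
\[
b(p)+|\N\setminus S(p)|=29 .
\]
Apply Lemma~\ref{lem:size} to the sparse set $\N\setminus S(p)$.
In the two cases of Lemma~\ref{lem:points}, the left side is at most $5+20$ and $11+15$, respectively. This is a contradiction.
\end{proof}

\begin{remark}
The point $q$ shows that lying on four $3$-lines does not force a point to be a root.
Moreover $b(q)=11$ does occur as an exponent $29-|\N|$.
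This is why we need the second bound in Lemma~\ref{lem:size}, and not only the count of lines used at this step in the arXiv version of \cite{Muc17}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:G31}]
Subsets of sparse sets are sparse, so the first sentence follows from Lemmas~\ref{lem:free}, \ref{lem:del} and~\ref{lem:add}.
The empty arrangement is not in the family, so no member is recursively free.

For $\A(G_{31})$ take $\N=\emptyset$. For $\A(G_{29})$ we must check that $\N=E\cup F_-$ is sparse.
A line joining $e_j$ to another element of $\N$ contains a root of some $R_{kl}$ or of $F_+$.
For distinct $f,f'\in F_-$, the coordinatewise quotient $f'/f$ has product $1$, whereas the four elements of $\mu$ have product $-1$.
So two of its entries agree, and after scaling and permuting it is $(1,1,u,\bar u)$ with $u\ne1$.
As $1-\bar u=-\bar u(1-u)$, the point $f-f'$ is a root in $R_{34}$.
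\end{proof}

\subsection{The reflection arrangement $\A(G_{33})$}

Here $\A$ has $45$ roots in $\mathbb C^5$ and exponents $\ms{1,7,9,13,15}$, and $|\A^H|=28$ for all $H\in\A$.
The planes have type $A_1^3$, $A_1\times A_2$, $A_3$ or $G(3,3,3)$. In the last type all lines are $3$-lines.

\begin{lemma}\label{lem:G33}
The arrangement $\A=\A(G_{33})$ has no neighbour. In particular, it is not recursively free.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:test}. No deletion is free, since $45-28=17$ is not an exponent.
If $\A\cup\{p\}$ is free for a non-root $p$, then $b(p)\in\{7,9,13,15\}$.
Any two lines through $p$ span a plane of type $A_3$ or $G(3,3,3)$, so by \eqref{eq:A3} they have the same size.
If all lines through $p$ are $3$-lines, then $b(p)$ is even.
If they are $2$-lines, then by \eqref{eq:A3} they are pairwise perpendicular at $p$, so $b(p)\le\dim p^\perp=4$.
Both cases are impossible.
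\end{proof}

\subsection{The reflection arrangement $\A(G_{34})$}

The group $G_{34}$ has a parabolic subgroup of type $G_{33}$. So $\A(G_{34})\notin\RF$ by Lemma~\ref{lem:G33} and Proposition~\ref{prop:HRS}.
All exceptions in Theorem~\ref{thm:IF} have now been treated, and Theorem~\ref{thm:main} is proved. \qed

\section{Abe's conjecture}

Abe conjectured that there is a divisionally free arrangement which is not recursively free \cite[Conj.~5.11]{Abe16}, and M\"ucksch showed that $\A=\A(G_{31})$ is an example.
This too follows from the above.
If $X$ is a $2$-line through $H$, then the restriction of $\A$ to the corresponding flat has exponents $\ms{1,13}$, by \eqref{eq:table}.
Its characteristic polynomial divides $\chi(\A^H,t)$, which divides $\chi(\A,t)$. So $\A$ is divisionally free, while $\A\notin\RF$ by Theorem~\ref{thm:G31}.

\end{document}
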